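\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb, amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}

\def\C{\mathbb{C}}
\def\Ch{\hat{\mathbb{C}}}
\def\Pb{\mathbb{P}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\pr}{pr}

\title{Maximal Algebras of Analytic Functions\\ and Thin Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a connected open subset of the Riemann sphere, and let $A(U)$
be the algebra of functions continuous on its closure and holomorphic on
$U$. Suppose that $X=\partial U$ is the Shilov boundary of $A(U)$. A
question going back to Gamelin and Rossi, and posed in this form by Gorkin
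and O'Farrell, asks whether $A(U)$ must be a maximal subalgebra of $C(X)$,
as it is for the disk. We determine exactly when it is. (1) $A(U)$ is
maximal if and only if its set of peak points is non-thin at each point of
some set of positive harmonic measure. (2) Maximality can fail. It can do
so when $X$ is an arc, when $X$ is a Cantor set, and when $A(U)=R(K)$ for a
compact set $K$ with connected dense interior. (3) Whenever it fails, there
are pervasive algebras between $A(U)$ and $C(X)$ whose maximal ideal spaces
contain analytic polydisks of any prescribed finite dimension.
\end{abstract}

\section{Introduction}

The subject of this paper is Wermer's Maximality Theorem, and the problem
of deciding for which plane domains it is true.

A uniform algebra $A$ on a compact space $X$ is {\em maximal} if
$A\ne C(X)$ and the only closed subalgebras of $C(X)$ that contain $A$ are
$A$ and $C(X)$. It is {\em pervasive} if its restriction to each proper
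closed subset $Y$ of $X$ is dense in $C(Y)$. For an open subset $U$ of the
sphere $\Ch$, we write $A(U)$ for the algebra of continuous functions on
$\overline U$ that are holomorphic on $U$.

\medskip
Wermer \cite{W1} proved that $A(U)$ is maximal on $\partial U$ when $U$ is
a disk. Hoffman and Singer \cite{HS} took up other domains, and isolated
pervasiveness as a weaker form of maximality. For the weaker property there
is a complete result: Netuka, O'Farrell and Sanabria-Garc\'{\i}a
\cite[Theorem 3.2]{NOS} proved that $A(U)$ is pervasive on its Shilov
boundary for every connected $U$. Maximality is known when $A(U)$ is a
Dirichlet algebra \cite[p.~63]{Ga}, for instance when $U$ is the complement
of an arc with no tangents \cite[Section 5.2]{GO}. Gamelin and Rossi
\cite{GR} established it for a class of domains associated with rational
approximation, and asked about the general case. Gorkin and O'Farrell
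review this history and state the problem as follows
\cite[Question 7]{GO}: if $U$ is connected and $X=\partial U$ is the Shilov
boundary of $A(U)$, must $A(U)$ be maximal in $C(X)$?

The answer is no, and the domains for which it is yes have a simple
description. Our main result, Theorem \ref{T:main}, says:

\begin{quote}
{\em $A(U)$ fails to be maximal if and only if its set of peak points is
thin at almost every point of $X$, with respect to harmonic measure.}
\end{quote}

Thinness is meant in the sense of logarithmic potential theory. In
particular, $A(U)$ is maximal as soon as the peak points have positive
harmonic measure, however bad the rest of the boundary may be. On the other
hand, the peak points can be dense in $X$ and yet be screened from $U$ by
parts of the boundary that the algebra hardly notices. We give examples in
which $X$ is an arc, so that $U$ is simply connected and $A(U)$ is one of
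the algebras introduced by Wermer in \cite{W2}, and in which $X$ is a
Cantor set.

A third example has $U=\inte K$ and $A(U)=R(K)$, the closure of the
rational functions with poles off a compact set $K=\overline U\subset\C$.
This calls for a comment. The theorem of \cite{GR} is described in the
introduction of \cite{GO} as giving maximality for all connected $U$ of
this kind. We know \cite{GR} only through that description. Example
\ref{E:RK} shows that the statement, as it is reported there, needs a
further hypothesis, and Corollary \ref{C:RK} supplies the exact one.

When maximality fails, it fails badly. For each $d$ we can adjoin $d$
continuous functions to $A(U)$ in such a way that they behave as $d$ new
independent complex variables. The resulting algebras are pervasive. Thus
pervasive algebras, even on an arc, can have analytic structure of any
finite dimension, although it was suggested in \cite{GO} that pervasiveness
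is tied to dimension one.

\medskip
Our proof of maximality uses the subharmonicity theorems of Aupetit and
Wermer \cite{AW} and S\l odkowski \cite{Sl}; Glicksberg \cite{Gl} had
already applied such ideas to extend Wermer's theorem. The main work lies
in the converse. There we build a graph over $X$ with a large hull, by
repeatedly replacing the pieces that hold up a hull by smaller pieces. That
general plan goes back to the construction of Cantor sets with large
polynomial hulls (Vitushkin \cite{Vi}; see also J\"oricke \cite{Jo}). The
new difficulties are that the limit must be a graph over a set given in
advance, and that the hull must shrink to a single point over each of the
densely many peak points. We also depend on Tolsa's theorem \cite{To} that
continuous analytic capacity is semiadditive.

Section \ref{S:prelim} collects the results we quote. In Section
\ref{S:max} we state the main theorem and prove the criterion sufficient
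for maximality. Section \ref{S:constr} contains the construction of
intermediate algebras. Consequences and examples are in Section
\ref{S:ex}, and a few questions are left for the end.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and Definitions}

Throughout, $U\subset\Ch$ is connected and open, $E=\Ch\setminus U$,
$X=\partial U$ and $A=A(U)$. We assume that $A$ contains a nonconstant
function and that $X$ is its Shilov boundary. After a M\"obius
transformation we may suppose that $\infty\in U$ and
$E\subset\{|z|<1/4\}$. The algebra $A$ separates the points of
$\overline U$, and its maximal ideal space $M(A)$ is $\overline U$, by
Arens' Theorem \cite{Ar}. We denote the set of peak points of $A$ by $P$.
It is a dense $G_\delta$ subset of $X$. Harmonic measure for $U$ is denoted
by $\omega$; only its null sets matter, so the pole is immaterial.

The {\em continuous analytic capacity} $\alpha(F)$ of a set $F\subset\C$ is
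the supremum of $|g'(\infty)|$ over all $g\in C(\Ch)$ with $|g|\le1$ that
are holomorphic off a compact subset of $F$. A compact set has
$\alpha=0$ exactly when every function continuous on $\Ch$ and holomorphic
off the set is constant. Compact sets of positive area have $\alpha>0$, and
sets of $\sigma$-finite length have $\alpha=0$ \cite{Gar}.

The potential of a measure $\mu$ is
$V^\mu(z)=\int\log|z-\zeta|^{-1}\,d\mu(\zeta)$. The {\em fine topology} is
the weakest that makes all subharmonic functions continuous. A set $F$ is
{\em thin} at $z$ if $z$ is not a fine limit point of $F$, and $b(F)$
denotes the set of points at which $F$ is not thin. A compact set is {\em
regular} if it is thin at none of its points. We write $\beta_t$ for
Brownian motion on the sphere, $\Pb^z$ for its law when it starts at $z$,
and $\tau_F=\inf\{t\ge0:\beta_t\in F\}$.

\subsection{Facts from potential theory}

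We use the following; see \cite{AG,Do} for those without a specific
reference.

\begin{enumerate}
\item[(F1)] The set $b(F)$ is a finely closed $G_\delta$, and
$F\setminus b(F)$ is polar. Polar sets are thin everywhere and are
$\omega$-null. Nonempty finely open Borel sets have positive area.
\item[(F2)] If $F$ is thin at $z$, then there are arbitrarily small circles
centred at $z$ that miss $F$ \cite[Theorem 7.3.9]{AG}. In particular, $U$
is not thin at any point of $X$.
\item[(F3)] (Choquet \cite{Ch}; see also \cite{Fu}.) There are open sets
$G$ of arbitrarily small logarithmic capacity such that $b(F)\setminus G$
is closed. Here $F$ is any bounded set.
\item[(F4)] (Ancona \cite{An}.) A nonpolar compact set $K$ has regular
compact subsets $K'$ with $K\setminus K'$ of arbitrarily small capacity.
Hence $K$ is the union of a polar set and a sequence of regular compact
sets.
\item[(F5)] A Borel set $F$ is thin at $z$ if and only if Brownian motion
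from $z$ almost surely avoids $F$ during some time interval $(0,t)$.
Otherwise it almost surely visits $F$ at arbitrarily small positive times.
Almost surely, a given polar set is not visited at any positive time, and a
given nonpolar Borel set is visited. If the latter set $F$ is finely
closed, then $\beta_{\tau_F}\in F$ almost surely.
\end{enumerate}

\subsection{Peak points and rational approximation}

\begin{lem}\label{L:peak}
(1) Each compact set $K\subset X$ with $\alpha(K)>0$ meets $P$.\\
(2) If $P$ is thin at a point $\zeta\in X$, then so is $P\cup\inte E$.
\end{lem}

\begin{proof}
(1) The functions continuous on $\Ch$ and holomorphic off $K$ separate
points \cite{W2,Ar}, so they form a uniform algebra on $\Ch$. This algebra
has a peak point, which lies in $K$ by the maximum principle, and which is
a peak point for $A$.

(2) The boundary of each component of $\inte E=\Ch\setminus\overline U$
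consists of peak points \cite[Section VIII.4]{Ga}. By (F2) and (F5), almost
every Brownian path from $\zeta$ has an initial piece $\beta((0,t))$ that
meets $U$ and misses $P$. This piece is connected, so it misses $\inte E$.
\end{proof}

\begin{lem}\label{L:approx}
Let $K\subset\overline U$ be compact, with $K\ne\Ch$ and
$\alpha(K\setminus U)=0$. Then each $g\in A$ is a uniform limit on $K$ of
rational functions with poles off $K$.
\end{lem}

\begin{proof}
For this proof, change coordinates so that $K\subset\C$, and extend $g$
continuously to $\Ch$. Vitushkin's criterion \cite[Section VIII.8]{Ga} says
that $g\in R(K)$ provided that
\begin{equation}\label{vit}
\Bigl|\int g\,\bar\partial\psi\,dx\,dy\Bigr|\le
a(r)\,r\,\|\bar\partial\psi\|_\infty\,\alpha(D\setminus K)
\end{equation}
for all open disks $D$ of radius $r$ and all smooth $\psi$ supported in
$D$, where $a(r)\to0$ as $r\to0$. (On open sets, $\alpha$ agrees with
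analytic capacity.) The usual estimate for the localisation $T_\psi g$,
which is continuous on $\Ch$ and holomorphic off
$(\supp\psi)\setminus U$, gives (\ref{vit}) with $\alpha(D\setminus U)$ in
place of $\alpha(D\setminus K)$. Tolsa's theorem \cite{To} states that
$\alpha(F_1\cup F_2)\le c\,(\alpha(F_1)+\alpha(F_2))$ for Borel sets, with
$c$ absolute. Since
$D\setminus U\subset(D\setminus K)\cup(K\setminus U)$, we get
$\alpha(D\setminus U)\le c\,\alpha(D\setminus K)$.
\end{proof}

\section{Maximality and Thinness}\label{S:max}

\subsection{The main theorem}

Let $A[w]$ denote the algebra of polynomials $G(z,w)$ in
$w=(w_1,\dots,w_d)$ whose coefficients are functions of $z$ belonging to
$A$. We use the Euclidean norm on $\C^d$.

\begin{thm}\label{T:main}
Let $U\subset\Ch$ be connected and open. Suppose that $A=A(U)$ has
nonconstant elements and has Shilov boundary $X=\partial U$. Then the
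following are equivalent:
\begin{enumerate}
\item $A$ is not maximal in $C(X)$.
\item The set $P$ of peak points is thin at $\omega$-almost every point of
$X$.
\item There is a set $F\subset E$, thin at $\omega$-almost every point of
$X$, such that $\alpha(E\setminus F)=0$.
\item For each $d\ge1$ and each compact $\Delta\subset U$ there is a
continuous map $f:X\to\C^d$ such that
$$|G(z,w)|\le\max_{\zeta\in X}|G(\zeta,f(\zeta))|
\qquad(G\in A[w],\ z\in\Delta,\ |w|\le1).$$
\end{enumerate}
\end{thm}

Two of the implications are immediate. If (2) holds, then by Lemma
\ref{L:peak} we may take $F=P\cup\inte E$ in (3). If (4) holds, let $B$ be
the closed subalgebra of $C(X)$ generated by $A$ and the components of $f$.
For $z\in\Delta$ and $|w|\le1$, the formula
\begin{equation}\label{chars}
\phi_{z,w}\bigl(G(\cdot,f)\bigr)=G(z,w)
\end{equation}
defines a character of $B$. For fixed $z$ these characters are distinct and
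agree on $A$, so $B\ne A$. They are not evaluations at points of $X$, so
$B\ne C(X)$. Thus (1) holds.

In the rest of this section we prove that (1) implies (2). That (3) implies
(4) is proved in Section \ref{S:constr}.

\subsection{Fibres of an intermediate algebra}

Let $B$ be a closed algebra with $A\subseteq B\subsetneq C(X)$, and let
$\pi:M(B)\to\overline U$ be the restriction map.

\begin{lem}\label{L:onto}
The image of $\pi$ contains $U$.
\end{lem}

\begin{proof}
Suppose that a point of $U$ is omitted. We may take it to be $\infty$. The
functions in $A$ that vanish at $\infty$ then have no common zero on
$M(B)$, so $1=\sum g_ih_i$ with $g_i\in A$, $g_i(\infty)=0$ and $h_i\in B$.
Since $zg_i\in A$, we have $z\in B$. The spectrum of $z$ in $B$ has its
boundary in $X$, and so it misses the unbounded connected set $U\cap\C$.

Let $\mu$ be a measure on $X$ that annihilates $B$. By what we have just
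seen, its Cauchy transform vanishes on $U$. The Cauchy transform of a
bounded Borel function carried by $E$ belongs to $A$, so by Fubini's
theorem the transform of $\mu$ also vanishes almost everywhere on $E$.
Hence $\mu=0$, and $B=C(X)$, a contradiction.
\end{proof}

Fix $f\in B$, and put
$$\Sigma(z)=\{\phi(f):\phi\in M(B),\ \pi(\phi)=z\}.$$
The graph of $\Sigma$ is compact. We have $f(\zeta)\in\Sigma(\zeta)$ for
$\zeta\in X$. For $\zeta\in P$ we have $\Sigma(\zeta)=\{f(\zeta)\}$,
because the point mass is the only measure that represents $\zeta$ on $A$.

The next lemma is a variant of the results of \cite{AW,Sl}. By adding a
disk to each fibre we obtain subharmonicity across $X$. We count the
constant $-\infty$ as subharmonic.

\begin{lem}\label{L:sub}
Let $D\subset\C$ be an open disk. Let $\Lambda$ be a closed disk containing
$f(X\cap D)$; if $D\subset U$, we also allow $\Lambda=\emptyset$. Put
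$K(z)=\Sigma(z)\cup\Lambda$. Then for each plurisubharmonic $\psi$ on
$\C^3$ the function
$$z\mapsto\max\{\psi(z,w_1,w_2):w_1,w_2\in K(z)\}$$
is subharmonic on $D$.
\end{lem}

\begin{proof}
Let $z_0\in D$. We claim that for all small closed disks $\Delta$ centred
at $z_0$, the graph of $K$ over $\Delta$ lies in the polynomial hull of its
graph over $\partial\Delta$. This is clear if $z_0\notin\overline U$.
Otherwise choose $g\in A$ with $g(\infty)=0$ and $g(z_0)=1$, and take
$\Delta$ so small that $|1-g|<1/2$ on $\Delta\cap\overline U$. Then
$z=zg\sum_n(1-g)^n$ is a uniform limit of elements of $A$ on that set.

Let $q(z,w)$ be a polynomial with $|q|\le1$ on the graph over
$\partial\Delta$. Then $|q|\le1$ on $\Delta\times\Lambda$. The set
$$\Omega=\{\phi\in M(B):\pi(\phi)\in\inte\Delta,\ \phi(f)\notin\Lambda\}$$
is open and misses $X$. On its closure, $q(\pi(\phi),\phi(f))$ is a uniform
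limit of elements of $B$, and on its boundary this function has modulus at
most $1$. By Rossi's local maximum modulus principle
\cite[Section III.8]{Ga}, the same bound holds on $\Omega$. This proves the
claim.

In the convex domain $D\times\C$, polynomial hulls coincide with
plurisubharmonic hulls \cite[Theorem 4.3.4]{Ho}. Let $\Psi$ be
plurisubharmonic on $D\times\C$. Applying the claim to $\Psi$ minus a
harmonic polynomial in $z$, we see that the upper semicontinuous function
$\max_{w\in K(z)}\Psi(z,w)$ is subharmonic.

Now take $\Psi(z,w_2)=\max_{w_1\in K(z)}\psi(z,w_1,w_2)$. This function is
upper semicontinuous. It is subharmonic on each line $w_2=az+c$, by the
last paragraph, and on each line $z=c$, as a supremum of subharmonic
functions. So it is plurisubharmonic, and the last paragraph applies to it.
\end{proof}

\begin{prop}\label{P:suff}
If $\omega(b(P))>0$, then $A$ is maximal in $C(X)$.
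\end{prop}

\begin{proof}
With $B$ and $f$ as above, we must show that $f\in A$.

Step $1^\circ$. {\em If $\zeta\in b(P)$, then
$\Sigma(\zeta)=\{f(\zeta)\}$.} Apply Lemma \ref{L:sub} near $\zeta$, with
$\Lambda$ the disk of radius $\varepsilon$ about $f(\zeta)$. The
subharmonic function $\max_{w\in K(z)}|w-f(\zeta)|$ equals $\varepsilon$ on
$P$. By fine continuity it equals $\varepsilon$ at $\zeta$. Now let
$\varepsilon\to0$.

Step $2^\circ$. {\em On $U\cap\C$ we have $\Sigma(z)=\{\tilde f(z)\}$,
where $\tilde f$ is holomorphic on $U$.} By Lemmas \ref{L:onto} and
\ref{L:sub}, $\log\diam\Sigma(z)$ is subharmonic on $U\cap\C$. It is
bounded above, and by Step $1^\circ$ it tends to $-\infty$ at each point of
a set of positive harmonic measure. So it is identically $-\infty$. Thus
$\Sigma(z)=\{\tilde f(z)\}$, with $\tilde f$ bounded and continuous.
Applying Lemma \ref{L:sub} to the real and imaginary parts of $\pm w_1$ and
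$\pm zw_1$, we find that $\tilde f$ and $z\tilde f$ are harmonic. Hence
$\tilde f$ is holomorphic, and it extends to $\infty$.

Step $3^\circ$. {\em For every $\zeta\in X$ we have
$\Sigma(\zeta)=\{f(\zeta)\}$.} We may assume that $f(\zeta)=0$. Let
$R>\|f\|$ and $0<\varepsilon<R$, and apply Lemma \ref{L:sub} near $\zeta$
with $\Lambda=\{|w|\le\varepsilon\}$ and $\psi=|w_1w_2(w_1-w_2)|$. By Step
$2^\circ$, the resulting subharmonic function is at most $2R^2\varepsilon$
on $U$. Since $U$ is not thin at $\zeta$, the same bound holds at $\zeta$.
Letting $\varepsilon\to0$, we see that $\Sigma(\zeta)$ has at most one
nonzero element.

Suppose that it has one. Multiplying $f$ by a constant, we may assume that
$\Sigma(\zeta)=\{0,1\}$. Let $\Lambda$ and $\Lambda'$ be the closed disks
of radius $1/4$ about $0$ and $1$. Choose a disk $D$ about $\zeta$ such
that $f(X\cap D)\subset\Lambda$ and
$\Sigma(z)\subset\Lambda\cup\Lambda'$ for $z\in D$. Choose polynomials
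$q_n$ tending uniformly to $0$ on $\Lambda$ and to $1$ on $\Lambda'$. The
subharmonic functions $\max_{K(z)}|q_n|$ converge uniformly on $D$ to the
characteristic function of $\{z:\Sigma(z)\cap\Lambda'\ne\emptyset\}$. This
function is therefore subharmonic, and it attains its maximum $1$ at
$\zeta$, so it is constant. But it vanishes at the peak points in $D$, and
$P$ is dense in $X$. This is a contradiction.

Since the graph of $\Sigma$ is compact, Step $3^\circ$ shows that
$\tilde f(z)\to f(\zeta)$ as $z\to\zeta$, for each $\zeta\in X$. Thus
$f\in A$.
\end{proof}

\section{Constructing Intermediate Algebras}\label{S:constr}

In this section we fix a set $F$ as in condition (3) of Theorem
\ref{T:main}, and we prove (4). We shall construct an increasing sequence
of compact sets $Z_n\subset\overline U\times\C^d$. They lie over sets on
which the elements of $A$ are limits of rational functions, and they obey a
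maximum principle except at points close to the graph of a continuous map
$f_n$. The $f_n$ will converge to the required $f$.

\subsection{Tame sets}

By (F1) and (F3), for each $j\ge1$ there is a nonempty open set $G_j$ of
capacity less than $\exp(-j2^j)$, containing $F\setminus b(F)$, such that
$b(F)\setminus G_j$ is closed. We may take $G_j$ within distance $1/(4j)$
of $E$. Its equilibrium measure $\nu_j$ is a probability measure on
$\overline{G_j}$ whose potential is locally bounded, is at least $j2^j$ on
$G_j$, and is nonnegative on $\{|z|\le1/2\}$. Put
$$L=\sum_j2^{-j}V^{\nu_j},\qquad J=b(F)\cup\{L=+\infty\}.$$
Then $L$ is the potential of a probability measure, it is locally bounded
on $U\cap\C$, and $L\ge j$ on $G_j$. It follows that $J$ is a finely closed
Borel set, that
$$F\subset J\subset E,\qquad\omega(J)=0,\qquad\alpha(E\setminus J)=0,$$
and that $J\cap\{L\le t\}$ is compact for each real $t$.

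The set $J$ is not polar, since otherwise semiadditivity would give
$\alpha(E)=0$. It contains $\inte E$, since $(\inte E)\setminus J$ is
finely open and has zero area.

We call a compact set $K\subset\Ch$ {\em tame} if it misses $J$ and $L$ is
bounded above on it. Compact subsets of $U$ are tame, and so are finite
unions of tame sets. Every tame set satisfies the hypotheses of Lemma
\ref{L:approx}.

The next lemma is the only place where we use the fact that $\omega(J)=0$.

\begin{lem}\label{L:shield}
Let $W$ be an open set whose complement is tame. There is an increasing
sequence of nonempty regular tame sets $R_j\subset W\cap E$, whose union
$R_\infty$ contains all of $(W\cap E)\setminus J$ except a polar set.
Moreover, $\Pb^z(\tau_{R_\infty}<\tau_J)=1$ for each $z\notin J$.
\end{lem}

\begin{proof}
The set $(W\cap E)\setminus J$ is a countable union of tame sets, because
the sets $J\cap\{L\le t\}$ are compact. So (F4) provides the $R_j$; that
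they may be taken nonempty follows from the last assertion, which we now
prove.

Almost surely $0<\tau_J<\infty$ and $\beta_{\tau_J}\in J\subset W$. Also,
since $\omega(J)=0$, it is almost surely true that for each rational $s>0$
with $\beta_s\in U$, the first point of $E$ visited after time $s$ is not
in $J$. For such a path, choose a rational $s\in(0,\tau_J)$ with
$\beta([s,\tau_J])\subset W$, and let $t\ge s$ be the first time at which
$\beta_t\in E$. Then $t\le\tau_J$, and $\beta_t\notin J$ whether or not
$t=s$. So $t<\tau_J$ and $\beta_t\in(W\cap E)\setminus J$. Since the
exceptional polar set is almost surely avoided, $\beta_t\in R_\infty$.
\end{proof}

\begin{lem}\label{L:vp}
Let $W$ be an open set with tame complement, let $K$ be tame, and let
$S\subset W$ be a compact set at no point of which $E\setminus J$ is thin.
Let $\delta>0$. Then there are a regular tame set $R\subset W\cap E$, an
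upper semicontinuous and finely continuous function $v:\Ch\to[-\infty,0]$,
and a continuous function $p:\Ch\to[0,1]$, such that:
\begin{enumerate}
\item[a)] $v\ge-\delta$ on $K\cup R$, and the set $\{v\ge-4\}$ is tame;
\item[b)] $p=1$ on $R$, $p\ge1-\delta$ on $S$, and $p=0$ off $W$;
\item[c)] $v$ and $p$ are subharmonic on $\Ch\setminus R$, and there is a
nonzero positive measure $\mu$ on $R$, with continuous potential, such that
$v+p-V^\mu$ is subharmonic on $\C$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the sets $R_j$ of Lemma \ref{L:shield}. We shall let $R=R_j$ for a
large $j$.

Choose a decreasing sequence of sets $H_j\supset\Ch\setminus W$, each a
finite (possibly empty) union of closed spherical disks, with $H_j$
disjoint from $S\cup R_j$. The functions
$p_j(z)=\Pb^z(\tau_{R_j}<\tau_{H_j})$ are continuous, since $R_j$ and $H_j$
are regular. They increase with $j$, and by (F5) they tend to $1$ on $S$.
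By Dini's theorem, $p=p_j$ satisfies (b) for all large $j$.

Let $\sigma$ be the equilibrium measure of $R_1$; its potential is
continuous. The function $L-V^\sigma$ is lower semicontinuous on $\Ch$,
harmonic near $\infty$, and superharmonic off $R_1$. Add a constant to
obtain a nonnegative function $L^*$. This is bounded on tame sets, and the
sets $J_t=J\cap\{L^*\le t\}$ are compact.

Put $\eta=\delta/10$. Choose $s$ so that $L^*<\eta s/2$ on $K$. By
superharmonicity,
$$\Pb^z(\tau_{\{L^*>s\}}<\tau_{R_1})\le L^*(z)/s<\eta/2\qquad(z\in K).$$
The functions $\Pb^z(\tau_{J_s}<\tau_{R_j})$ are continuous off $J_s$, and
by Lemma \ref{L:shield} they decrease to $0$ on $K$. So they are less than
$\eta/2$ on $K$ for large $j$. Fix $j$ large enough for this and for (b),
and put $R=R_j$, $p=p_j$. Then
\begin{equation}\label{small}
\Pb^z(\tau_J<\tau_R)<\eta\qquad(z\in K).
\end{equation}

Next choose $t>0$ so that $L^*\le\eta t$ on $K\cup R$. Let $T$ be a finite
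union of closed disks that contains $J_t$ and misses $R$, and let
$h(z)=\Pb^z(\tau_T<\tau_R)$. This function is continuous on $\Ch$, equal to
$0$ on $R$ and to $1$ on $T$, and harmonic elsewhere. As $T$ decreases to
$J_t$, it decreases to $\Pb^z(\tau_{J_t}<\tau_R)$. By (\ref{small}) and
compactness, we may fix $T$ so that $h<\eta$ on $K$. Define
$$v=-5\,(h+L^*/t).$$
Then $v\ge-\delta$ on $K\cup R$, and $v\le-5$ on $J$. Also $L^*\le t$ on
the compact set $\{v\ge-4\}$. This gives (a).

The continuous functions $p$ and $-h$ are subharmonic off $R$. In a
neighbourhood of $R$ they are superharmonic, and harmonic off $R$, so their
Riesz measures $\mu'$ and $\mu''$ there are carried by $R$ and have
continuous potentials. Thus (c) holds with $\mu=\mu'+5\mu''+5\sigma/t$.
\end{proof}

\subsection{Three elementary lemmas}

The first lemma allows several disjoint sets each to do the work of $R$. It
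is a form of the familiar principle that a compact set has disjoint subsets
of almost full capacity.

\begin{lem}\label{L:split}
Let $\mu\ne0$ be a positive measure with compact support and continuous
potential. Given $m\ge1$ and $\delta>0$, there are positive measures
$\mu_1,\dots,\mu_m$, each of the same total mass as $\mu$, with pairwise
disjoint supports contained in $\supp\mu$, such that
$|V^{\mu_k}-V^\mu|\le\delta/2$ on $\C$.
\end{lem}

\begin{proof}
Write the kernel as
$$\log\frac1{|z-\zeta|}=\log\frac1{\max(|z-\zeta|,r)}
+\log^+\frac r{|z-\zeta|}.$$
By Dini's theorem, we may fix $r$ so small that the $\mu$-integral of the
second term is at most $\delta/(8m)$ for all $z$. Partition $\supp\mu$ into
finitely many Borel sets $Q$ of diameter less than $r\delta/4$. Since $\mu$
has no atoms, each $Q$ of positive measure contains disjoint compact sets
$Q_1,\dots,Q_m$, each of measure at least $\mu(Q)/(2m)$. Let
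$$\mu_k=\sum_Q\frac{\mu(Q)}{\mu(Q_k)}\,\mu|Q_k.$$
Since $\mu_k\le2m\mu$, the integrals of the second term against $\mu_k$ and
$\mu$ differ by at most $\delta/4$. So do those of the first term, because
it has Lipschitz constant $1/r$.
\end{proof}

\begin{lem}\label{L:bump}
Let $O$ be an open set that is thin at $\zeta\in\C$, and let $r>0$. There
is a continuous $\chi:\Ch\to[0,1]$ that equals $1$ near $\zeta$, vanishes
for $|z-\zeta|\ge r$, and is locally constant on $O$.
\end{lem}

\begin{proof}
Consider the set of $s\in(0,r)$ for which the circle $|z-\zeta|=s$ misses
$O$. It is relatively closed in $(0,r)$. If it were countable, then by
adding one point of each such circle to $O$ we would obtain a set, thin at
$\zeta$, that contradicts (F2). So it contains the compact support of a
nonatomic probability measure $\lambda$. Take
$\chi(z)=\lambda\bigl((|z-\zeta|,\infty)\bigr)$.
\end{proof}

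Let $Z\subset\Ch\times\C^d$ be compact, and let $\pr Z$ be its projection
on $\Ch$. We say that a point $(z_0,w_0)\in Z$ is {\em spanned by $Z$} if
there are arbitrarily small disks $D$ centred at $z_0$, and bounded
holomorphic maps $k:D\to\C^d$ with $k(z_0)=w_0$, whose boundary values
satisfy $(z,k(z))\in Z$ for almost all $z\in\partial D$. (At $\infty$ we
use the coordinate $1/z$.) A point spanned by $Z$ is also spanned by any
larger set.

\begin{lem}\label{L:span}
(1) Let $u$ be subharmonic near $z_0$, with $u(z_0)>-\infty$, let
$c\in\C^d$, and let $Q$ be thin at $z_0\notin Q$. Suppose that $Z$ contains
all $(z,w)$ with $z$ near $z_0$, $z\notin Q$ and $|w-c|\le e^{u(z)}$. Then
each point $(z_0,w_0)$ with $|w_0-c|\le e^{u(z_0)}$ is spanned by $Z$.\\
(2) If $\pr Z$ is tame and $G\in A[w]$, then $\max_Z|G|$ equals the
supremum of $|G|$ over the points of $Z$ that are not spanned by $Z$.
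\end{lem}

\begin{proof}
(1) By (F2) there are arbitrarily small disks $D$ about $z_0$ whose
boundaries miss $Q$. Let $\Phi$ be an outer function on $D$ with boundary
modulus $e^u$. It is bounded, and $|\Phi(z_0)|\ge e^{u(z_0)}$. Take
$k=c+(w_0-c)\Phi/\Phi(z_0)$.

(2) By Lemma \ref{L:approx} it is enough to prove this when the
coefficients of $G$ are rational functions with poles off $\pr Z$. Let
$\ell$ be a M\"obius function with its pole off $\pr Z$, and let $\eta>0$.
At a spanned point, the value of $|G(z,w)|+\eta|\ell(z)|^2$ is strictly
less than its mean over the points $(z,k(z))$, $z\in\partial D$. So this
function attains its maximum over $Z$ at a point that is not spanned. Let
$\eta\to0$.
\end{proof}

\subsection{The inductive step}

By a {\em configuration} we mean a quintuple $(Z,W,S,f,\varepsilon)$, with
$\varepsilon>0$, that has the following properties.

\begin{enumerate}
\item[(i)] $Z\subset\Ch\times\C^d$ is compact, and $\pr Z$ is tame. The set
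$W\subset\Ch$ is open, with tame complement. The set $S\subset W$ is tame,
and $E\setminus J$ is thin at no point of $S$. The map $f:\Ch\to\C^d$ is
continuous, and is locally constant on $W$.
\item[(ii)] If $(z,w)\in Z$ is not spanned by $Z$, then either
$$z\in S\ \hbox{ and }\ |w-f(z)|\le\varepsilon,\qquad\hbox{or}\qquad
z\in W\ \hbox{ and }\ |w-f(z)|\le\varepsilon/4.$$
\item[(iii)] $Z$ contains every $(z,w)$ with $z\in\partial W$ and
$|w-f(z)|\le\varepsilon/2$.
\end{enumerate}

Note that the points in (iii) are spanned by $Z$, because of (ii).

The idea of the next proof is to cover a ball of radius $\varepsilon$ by
finitely many smaller balls, and to support these over pairwise disjoint
subsets of $E$. Since the subsets are disjoint, a single continuous map can
pass through the centres of all the smaller balls.

\begin{prop}\label{P:step}
Let $\theta=0.95$. Given a configuration $(Z,W,S,f,\varepsilon)$ and
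$\eta>0$, there is a configuration $(Z',W',S',f',\theta\varepsilon)$ such
that
$$Z\subset Z',\qquad|f'-f|\le\varepsilon/10,\qquad
W'\subset\{z:\dist(z,E)<\eta\}.$$
\end{prop}

\begin{proof}
Put $\delta=0.01$. Choose a $\delta$-net $a_1,\dots,a_m$ in the sphere of
radius $0.1$ about $0$ in $\C^d$. The closed balls of radius $0.91$ about
the $a_k$ cover the closed unit ball.

Apply Lemma \ref{L:vp} to $W$, $S$ and the tame set
$$K=\pr Z\cup S\cup(\Ch\setminus W)\cup\{z\in\Ch:\dist(z,E)\ge\eta\},$$
to get $R$, $v$, $p$ and $\mu$. Apply Lemma \ref{L:split} to $\mu$, and put
$S_k=\supp\mu_k$ and
$$u_k=v+p-1+V^{\mu_k}-V^\mu-\delta/2.$$
The sets $S_k\subset R$ are pairwise disjoint. Since $\mu_k$ and $\mu$ have
equal mass, $V^{\mu_k}-V^\mu$ is harmonic at $\infty$. So $u_k$ is upper
semicontinuous on $\Ch$ and subharmonic off $S_k$, and
$$v+p-1-\delta\le u_k\le v+p-1\le0.$$

{\em The set $Z'$.} For a point $(z,w)$, write
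$\xi=(w-f(z))/\varepsilon$. Define compact sets
\begin{align*}
Y_0&=\{(z,w):z\in\overline W,\ v(z)\ge-4,\ |\xi|\le\tfrac12e^{v(z)}\},\\
Y_k&=\{(z,w):z\in\overline W,\ v(z)\ge-4,\
|\xi-a_k|\le\theta e^{u_k(z)}\}\qquad(1\le k\le m),
\end{align*}
and let $Y=Y_0\cup\dots\cup Y_m$ and $Z'=Z\cup Y$. Since
$\theta e^{-4\delta}>0.91$, we have the following covering property:
\begin{equation}\label{cover}
\begin{gathered}
\hbox{if $z\in W$, $v(z)\ge-2\delta$, $p(z)\ge1-\delta$ and $|\xi|\le1$,}\\
\hbox{then $(z,w)\in Y_k$ for some $k\ge1$.}
\end{gathered}
\end{equation}

{\em The map $f'$.} The open set $O=\{v<-2\delta\}$ misses $K$. It is thin
at each point of $R$, since $v$ is finely continuous and $v\ge-\delta$ on
$R$. Taking maxima of finitely many functions from Lemma \ref{L:bump}, we
obtain continuous functions $\chi_k:\Ch\to[0,1]$, locally constant on $O$,
with $\chi_k=1$ on an open set $N_k\supset S_k$. We can arrange that their
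supports are pairwise disjoint and lie in the open neighbourhood
$$\{z\in W:p(z)>1-\delta,\ \dist(z,E)<\eta\}$$
of $R$. Put
$$g=\sum_ka_k\chi_k,\quad f'=f+\varepsilon g,\quad
W'=O\cup\bigcup_kN_k,\quad S'=\bigcup_kS_k.$$
Then $|g|\le0.1$, and $W'$ is a subset of $W$ lying within distance $\eta$
of $E$. Note that $w-f'(z)=\varepsilon(\xi-g(z))$.

{\em Property} (i). The compact sets $\pr Y$ and $\Ch\setminus W'$ lie in
$\{v\ge-4\}$, so they are tame. The set $S'$ lies in the regular tame set
$R\subset E\setminus J$. Both $f$ and $g$ are locally constant on $W'$.

{\em Property} (ii). Let $(z,w)\in Z'$ be a point that is not spanned by
$Z'$. We first check that it lies in $Y$. If it lies in $Z$, then it is not
spanned by $Z$, so one of the alternatives in (ii) holds for the old
configuration, and $v(z)\ge-\delta$. The first alternative puts the point
in some $Y_k$, by (\ref{cover}), and the second puts it in $Y_0$.

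If $z\in\partial W$, then $p(z)=0$, so
$|\xi|\le\max(\frac12,\,0.1+\theta/e)=\frac12$. By (iii), the point would
then be spanned by $Z$. Thus $z\in W$. There are two cases.

Case $1^\circ$: $v(z)=-4$. Then $z\in O\subset W'$, and
$$|\xi-g(z)|\le0.2+e^{-4}<\theta/4.$$
This is the second alternative for the new configuration.

Case $2^\circ$: $v(z)>-4$. Then $\{v<-4\}$ is thin at $z$, and $f$ is
constant near $z$. By Lemma \ref{L:span}(1), the points of $Y_0$ over $z$
are spanned by $Z'$ unless $z\in R$, and for $k\ge1$ the points of $Y_k$
over $z$ are spanned by $Z'$ unless $z\in S_k$. If our point is in $Y_0$,
then $z\in R$, and (\ref{cover}) shows that it is also in some $Y_k$ with
$k\ge1$. So in any event it lies in such a $Y_k$, and then $z\in S_k$.
Hence $g(z)=a_k$ and $|\xi-g(z)|\le\theta$. This is the first alternative
for the new configuration.

{\em Property} (iii). Let $z\in\partial W'$ and
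$|\xi-g(z)|\le\theta/2$. Then $z\in\overline W$, and $v(z)\ge-2\delta$
because $z\notin O$. If $g(z)=0$, then
$|\xi|\le\theta/2<\frac12e^{-2\delta}$, so $(z,w)\in Y_0$. If $g(z)\ne0$,
then $z\in W$, $p(z)>1-\delta$ and $|\xi|\le1$, so $(z,w)\in Y$ by
(\ref{cover}).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{T:main}]
We show that (3) implies (4). Start with the configuration
$$Z_0=\Delta\times\{|w|\le1\},\quad W_0=\Ch,\quad S_0=\emptyset,\quad
f_0=0,\quad\varepsilon_0=4.$$
Proposition \ref{P:step} gives configurations
$(Z_n,W_n,S_n,f_n,4\theta^n)$, in which the $Z_n$ increase, $W_n$ lies
within distance $1/n$ of $E$, and the $f_n$ converge uniformly to a
continuous map $f$. Let $G\in A[w]$. By Lemma \ref{L:span}(2) and property
(ii),
$$\max_{Z_0}|G|\le\sup\bigl\{|G(z,w)|:z\in\overline U,\
\dist(z,E)<1/n,\ |w-f_n(z)|\le4\theta^n\bigr\}.$$
Since $G$ is continuous on $\overline U\times\C^d$ and
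$\overline U\cap E=X$, the right side tends to
$\max_X|G(\zeta,f(\zeta))|$ as $n\to\infty$.
\end{proof}

\section{Consequences and Examples}\label{S:ex}

\subsection{Maximal algebras}

\begin{cor}\label{C:peak}
If $\omega(P)>0$, then $A(U)$ is maximal. In particular,
$A(U\setminus\Delta)$ is maximal for every closed disk $\Delta\subset U$,
whether or not $A(U)$ is.
\end{cor}

\begin{proof}
The set $P\setminus b(P)$ is polar, so $\omega(b(P))\ge\omega(P)$. For the
second statement, the peak points of $A(U\setminus\Delta)$ include
$P\cup\partial\Delta$. So they are dense in the boundary and have positive
harmonic measure.
\end{proof}

For algebras of rational functions, the criterion can be stated without
mentioning peak points.

\begin{cor}\label{C:RK}
Let $K\subset\C$ be compact, with connected dense interior $U$. Then $R(K)$
is maximal in $C(\partial K)$ if and only if $R(K)=A(U)$ and the points of
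$\partial K$ at which $\C\setminus K$ is not thin form a set of positive
harmonic measure.
\end{cor}

\begin{proof}
Both algebras have Shilov boundary $\partial K$, and
$R(K)\subseteq A(U)\ne C(\partial K)$. So we may assume that $R(K)=A(U)$.
If this algebra is not maximal, then $\C\setminus K$ is thin almost
everywhere, by Theorem \ref{T:main} and Lemma \ref{L:peak}(2).

Conversely, if $\C\setminus K$ is thin at $\zeta\in K$, then Brownian
motion from $\zeta$, stopped on leaving $K$, gives a representing measure
for $\zeta$ on $R(K)$ other than the point mass. Hence
$P\subset b(\C\setminus K)$. The latter set is finely closed, so it also
contains $b(P)$. If it is $\omega$-null, then condition (2) of Theorem
\ref{T:main} holds.
\end{proof}

\subsection{Non-maximal algebras}

All our examples are assembled from one kind of building block. Let
$\Gamma$, the {\em core}, be a compact subset of the open unit disk
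$\mathbb D$. It will be either a closed disk or a Cantor set that has
positive area near each of its points. Choose pairwise disjoint sets
$\gamma_n\subset\mathbb D\setminus\Gamma$, each a finite union of disjoint
smooth Jordan curves, such that $\gamma_n$ separates $\Gamma$ from $\infty$
and lies within distance $1/n$ of $\Gamma$. The first point of $\gamma_n$
visited by Brownian motion from $\infty$ has a nonatomic distribution, so
we may choose a Cantor subset of $\gamma_n$ that contains this point with
probability at least $1-1/n$. Let $T$ be the union of $\Gamma$ and these
Cantor sets.

Then $T$ is compact, and its components are points, apart from $\Gamma$
when that is a disk. The set $T\setminus\Gamma$ has $\sigma$-finite length.
Brownian motion from $\infty$ almost surely visits $T\setminus\Gamma$
before it visits $\Gamma$.

\begin{lem}\label{L:blocks}
For $j\ge1$, let $D_j\subset\{|z|<1/4\}$ be a closed disk of radius at most
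$\exp(-j2^j)$. Let $T_j$ and $\Gamma_j$ be the images of $T$ and $\Gamma$
under a similarity that maps $\overline{\mathbb D}$ onto $D_j$. Put
$$F=\bigcup_j\Gamma_j\ \cup\
\{z:z\in D_j\hbox{ for infinitely many }j\}.$$
If $E$ contains $F$ and all the $T_j$, and $E\setminus F$ has
$\sigma$-finite length, then $A(U)$ is not maximal.
\end{lem}

\begin{proof}
Let $z_j$ be the centre of $D_j$. The potential
$V=\sum2^{-j}\log|z-z_j|^{-1}$ is at least $j$ on $D_j$. So the points that
lie in infinitely many $D_j$ form a polar set. By the fine continuity of
$V$, the set $F$ is thin at each point outside $\bigcup\Gamma_j$ at which
$V$ is finite. The set $\{V=\infty\}$ is polar, and $\omega(\Gamma_j)=0$
because $T_j\subset E$. Thus condition (3) of Theorem \ref{T:main} holds.
\end{proof}

\begin{exam}\label{E:arc}
There is an arc $X\subset\C$, every subarc of which has positive area, such
that $A(\Ch\setminus X)$ has Shilov boundary $X$ and is not maximal in
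$C(X)$.
\end{exam}

\begin{proof}
Take $\Gamma$ to be a Cantor set. By the Denjoy--Riesz theorem, the totally
disconnected compact set $T$ lies on an arc $I$ that joins $-1$ to $1$
through $\mathbb D$. We may take $I$ to be locally polygonal off $T$.

Let $X_1$ be a copy of $I$ in a small disk $D_1$, parametrised by $[0,1]$.
Suppose that we have a parametrised arc $X_j$, locally polygonal off
$T_1\cup\dots\cup T_j$. Choose a small closed disk $D_{j+1}$ that misses
$T_1\cup\dots\cup T_j$, meets $X_j$ exactly in a diameter, and is either
inside or disjoint from each earlier disk. Replace that diameter by a copy
of $I$, changing the parametrisation only on the corresponding interval.
This gives $X_{j+1}$. We can make the choices so that each open subinterval
of $[0,1]$ contains one of the altered intervals. If the radii decrease
fast enough, then they satisfy the bound in Lemma \ref{L:blocks}, and the
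parametrisations converge uniformly to an injective map. Let $X$ be its
image.

The arc $X$ contains every $T_j$, and each subarc contains a core. By Lemma
\ref{L:peak}(1), whose proof does not use the hypothesis on the Shilov
boundary, the peak points are dense in $X$. So $X$ is the Shilov boundary.
Each point of $X$ lies on some $X_j$ or in infinitely many $D_j$, and so
Lemma \ref{L:blocks} applies with $E=X$.
\end{proof}

\begin{exam}\label{E:RK}
(1) There is a Cantor set $X\subset\C$ such that $A(\Ch\setminus X)$ has
Shilov boundary $X$ and is not maximal in $C(X)$.\\
(2) There is a compact set $K$, obtained by deleting a sequence of disjoint
open disks from a closed disk, such that $U=\inte K$ is connected and dense
in $K$, $R(K)=A(U)$, and $R(K)$ is not maximal in $C(\partial K)$.
\end{exam}

\begin{proof}
Begin with a copy $T_1$ of $T$ in a small disk $D_1$. Whenever a copy
$T_i\subset D_i$ has been placed, choose a sequence of pairwise disjoint
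closed disks in $(\inte D_i)\setminus T_i$, with radii tending to zero,
whose set of accumulation points is exactly $\partial T_i$. Place a copy of
$T$ in each of them, and continue. The resulting tree of disks may be
numbered in advance, so the radii can be made to satisfy the bound in Lemma
\ref{L:blocks}. Let $E$ be the closure of $\bigcup T_j$.

Each point of $E$ lies in some $T_j$ or in infinitely many $D_j$, and each
$E\cap D_j$ is open and closed in $E$. So the components of $E$ are points
or closed disks. None of them separates the sphere, and hence
$U=\Ch\setminus E$ is connected. Each neighbourhood of each point of
$X=\partial U$ contains a core, and therefore a peak point. Thus $X$ is the
Shilov boundary, and $A(U)$ is not maximal, by Lemma \ref{L:blocks}.

If $\Gamma$ is a Cantor set, then so is $E=X$, and we have (1). If $\Gamma$
is a disk, then $K=\overline U$ is the complement of the union of the open
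cores, and $U=\inte K$. In this case $X$ has $\sigma$-finite length, so
$R(K)=A(U)$ by Lemma \ref{L:approx}. Sending the centre of $\Gamma_1$ to
$\infty$, we obtain (2).
\end{proof}

\subsection{Pervasive algebras of high dimension}

By an {\em analytic polydisk} in $M(B)$ we mean a continuous injection of
an open polydisk into $M(B)$, along which all the elements of $B$ are
holomorphic.

\begin{cor}
Suppose that $A(U)$ is not maximal, and let $d\ge1$. Then there is a proper
pervasive algebra $B$ on $X$, generated by $A(U)$ and $d$ further
functions, such that $M(B)$ contains an analytic polydisk of dimension
$d+1$. The closed algebras between $A(U)$ and $B$ include a family ordered
like the subsets of $\{1,\dots,d\}$. In particular, there are pervasive
algebras on $[0,1]$, and on the Cantor set, with analytic polydisks of any
finite dimension in their maximal ideal spaces.
\end{cor}

\begin{proof}
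Apply Theorem \ref{T:main}(4) with $\Delta$ a closed disk, and let $B$ be
generated by $A$ and the components of $f$. It is pervasive, because $A$ is
\cite[Theorem 3.2]{NOS}. The characters (\ref{chars}) provide the polydisk.
For $N\subseteq\{1,\dots,d\}$, let $B_N$ be generated by $A$ and the
components with indices in $N$. If $i\notin N$ and $e_i$ is the $i$-th unit
vector, then $\phi_{z,0}$ and $\phi_{z,e_i}$ agree on $B_N$ and differ on
the $i$-th component. So $B_N\subseteq B_{N'}$ if and only if
$N\subseteq N'$. The last statement follows from Examples \ref{E:arc} and
\ref{E:RK}.
\end{proof}

\section{Further Questions}

1. When $A(U)$ is not maximal, which maximal algebras contain it? Can one
of them have an analytic bidisk in its maximal ideal space?

2. Our construction gives no control over the modulus of continuity of $f$.
For which $U$ is there a H\"older continuous $f\notin A(U)$ that, together
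with $A(U)$, fails to generate $C(X)$?

3. Does Theorem \ref{T:main} hold for relatively compact domains on an
arbitrary Riemann surface?

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, D\'emonstration d'une conjecture sur la capacit\'e
et l'effilement, C. R. Acad. Sci. Paris S\'er. I Math. 297 (1983),
393--395.

\bibitem{Ar} R. Arens, The maximal ideals of certain function algebras,
Pacific J. Math. 8 (1958), 641--648.

\bibitem{AG} D. H. Armitage and S. J. Gardiner, {\em Classical Potential
Theory}, Springer, 2001.

\bibitem{AW} B. Aupetit and J. Wermer, Capacity and uniform algebras,
J. Funct. Anal. 28 (1978), 386--400.

\bibitem{Ch} G. Choquet, Sur les points d'effilement d'un ensemble.
Application \`a l'\'etude de la capacit\'e, Ann. Inst. Fourier 9 (1959),
91--101.

\bibitem{Do} J. L. Doob, {\em Classical Potential Theory and Its
Probabilistic Counterpart}, Springer, 1984.

\bibitem{Fu} B. Fuglede, The quasi topology associated with a countably
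subadditive set function, Ann. Inst. Fourier 21 (1971), 123--169.

\bibitem{Ga} T. W. Gamelin, {\em Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{GR} T. W. Gamelin and H. Rossi, Jensen measures and algebras of
analytic functions, in {\em Function Algebras} (Tulane, 1965),
Scott, Foresman, 1966, 15--35.

\bibitem{Gar} J. Garnett, {\em Analytic Capacity and Measure}, Lecture
Notes in Math. 297, Springer, 1972.

\bibitem{Gl} I. Glicksberg, An application of Wermer's subharmonicity
theorem, Pacific J. Math. 94 (1981), no. 2.

\bibitem{GO} P. Gorkin and A. G. O'Farrell, Pervasive algebras and maximal
subalgebras, arXiv:1005.0719 (2010).

\bibitem{HS} K. Hoffman and I. M. Singer, Maximal algebras of continuous
functions, Acta Math. 103 (1960), 217--241.

\bibitem{Ho} L. H\"ormander, {\em An Introduction to Complex Analysis in
Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Jo} B. J\"oricke, A Cantor set in the unit sphere in $\C^2$ with
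large polynomial hull, arXiv:math/0406169 (2004).

\bibitem{NOS} I. Netuka, A. G. O'Farrell and M. A. Sanabria-Garc\'{\i}a,
Pervasive algebras of analytic functions, J. Approx. Theory 106 (2000),
262--275.

\bibitem{Sl} Z. S\l odkowski, Analytic set-valued functions and spectra,
Math. Ann. 256 (1981), 363--386.

\bibitem{To} X. Tolsa, The semiadditivity of continuous analytic capacity
and the inner boundary conjecture, Amer. J. Math. 126 (2004), 523--567.

\bibitem{Vi} A. G. Vitushkin, On a problem of Rudin, Dokl. Akad. Nauk SSSR
213 (1973), 14--15.

\bibitem{W1} J. Wermer, On algebras of continuous functions, Proc. Amer.
Math. Soc. 4 (1953), 866--869.

\bibitem{W2} J. Wermer, Polynomial approximation on an arc in $\C^3$, Ann.
of Math. 62 (1955), 269--270.

\end{thebibliography}

\end{document}
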